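\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tpo}{$({\bf 3+1})$}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Counting Graded \tpo-Avoiding Posets\\ by Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lewis and Zhang found the generating functions for strongly graded and weakly graded \tpo-avoiding posets, counted by number of vertices and height. We give a short proof of both formulas, consisting of one bijection followed by inclusion--exclusion. The final computation is the inversion of a $2\times 2$ matrix and is done by hand. The same argument counts unlabeled posets.
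\end{abstract}

\section{Introduction}\label{sec:intro}

Posets that avoid ${\bf 3+1}$ are best known from the work of Stanley and Stembridge \cite{SS} and its connection with chromatic symmetric functions. Lewis and Zhang \cite{LZ} enumerated the graded ones, in both the strong and the weak sense, in terms of the generating function for bicolored graphs. Guay-Paquet, Morales and Rowland \cite{GMR} then used a finer decomposition to enumerate all \tpo-avoiding posets, and Zhang \cite{Z} treated several related families of graded posets.

The only derivation of the graded formulas that we know is the one in \cite{LZ}. There a poset is trimmed and split into ordinal summands, and each summand is built from three kinds of \emph{quarks} by two operations, sticking and gluing. The possible constructions are encoded as words and counted with a $4\times4$ transfer matrix, after which the reductions are undone. Weakly graded posets need a further division into cases.

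In this paper we prove the same formulas, including the refinements by height, without trimming, ordinal sums, sticking, gluing or words. We keep two ideas of Lewis and Zhang: their local conditions for \tpo-avoidance, and the use of disjoint bicolored graphs to describe consecutive ranks. (Our nonempty \emph{blocks} are the bipartite complements of their middle quarks.) The saving comes from letting these graphs be empty and choosing them with no constraints at all. The resulting poset always avoids ${\bf 3+1}$, but it may have an empty level, a cover relation that skips a level, or a minimal or maximal vertex on the wrong level. All three defects turn out to be cases of a single condition, which is easy to remove by inclusion--exclusion. Marking forbidden configurations in this way is a standard device, familiar from the cluster method of Goulden and Jackson \cite{GJ}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:local} reproves the local conditions, so that no result of \cite{LZ} is assumed. The bijection is in Section~\ref{sec:stacks}, and its ingredients are counted in Section~\ref{sec:blocks}. We obtain the two main formulas in Sections~\ref{sec:strong} and~\ref{sec:weak}, as Theorems~\ref{thm:strong} and~\ref{thm:weak}. Section~\ref{sec:more} records two by-products. The asymptotics in \cite[Section 9]{LZ} are deduced from the formulas alone, and we do not repeat that deduction.

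\section{Preliminaries}\label{sec:prelim}

All posets are finite, and a vertex counts as comparable to itself. A poset \textbf{avoids} ${\bf 3+1}$ if each vertex is comparable to some member of each three-element chain. Its \textbf{height} is the largest number of vertices in a chain.

A poset is \textbf{weakly graded} if it has an integer-valued rank function $\rk$ that increases by $1$ along every cover relation and has minimum $0$ on every connected component. This function is unique, and for a nonempty poset its values form an interval $\{0,\dots,k\}$. The poset is \textbf{strongly graded} if, in addition, every minimal vertex has rank $0$ and every maximal vertex has rank $k$. The empty poset is strongly graded and has height $0$.

Until Section~\ref{sec:more}, structures are labeled and generating functions are exponential in $x$, which marks vertices. Let $H_h(x)$ and $W_h(x)$ count the strongly graded and the weakly graded \tpo-avoiding posets of height $h$, respectively. We want to compute
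\[
H(x,t)=\sum_{h\ge0}H_h(x)t^h \qquad\text{and}\qquad W(x,t)=\sum_{h\ge0}W_h(x)t^h .
\]

A \textbf{bicolored graph} $G$ consists of a lower class $G^-$ and an upper class $G^+$ of vertices, either of which may be empty, and a set of edges between the classes. Sets and bicolored graphs are counted by
\[
E=e^x \qquad\text{and}\qquad \Psi=\sum_{m,n\ge0}2^{mn}\frac{x^{m+n}}{m!\,n!}.
\]
We abbreviate $u=1/E$ and $q=1-u$.

\section{Local Conditions}\label{sec:local}

The following statement is one direction of \cite[Theorem 3.1]{LZ}, and the argument is essentially the one given there.

\begin{prop}\label{prop:local}
In a weakly graded \tpo-avoiding poset,
\begin{enumerate}
\item[\textup{(I)}] $v<w$ whenever $\rk(w)\ge\rk(v)+2$, and
\item[\textup{(II)}] no vertex of rank $r$ is incomparable both to a vertex of rank $r-1$ and to a vertex of rank $r+1$.
\end{enumerate}
\end{prop}

\begin{proof}
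(I) Let $r=\rk(v)$, and follow a path in the Hasse diagram from a vertex of rank $0$ to $w$. The path first reaches rank $r+2$ by two consecutive upward steps, which give a chain $y<y'<z$ with ranks $r,r+1,r+2$. The vertex $v$ is comparable to a member of this chain, so the ranks force $v<z$. This is not a cover relation, so there is a chain $v<v'<z$. The vertex $w$ is comparable to a member of this second chain, so the ranks force $v<w$.

(II) Let $y,v,z$ have ranks $r-1,r,r+1$, with $v$ incomparable to $y$ and $z$. By (I) we have $y<z$, and hence a chain $y<y'<z$. Then $y'\ne v$ and $\rk(y')=r$, so $v$ is incomparable to the whole chain, a contradiction.
\end{proof}

In particular, such a poset with largest rank $k$ has height $k+1$. This is clear for $k\le1$, and for $k\ge2$ condition (I) provides a saturated chain from rank $0$ to rank $k$.

\section{Stacks}\label{sec:stacks}

Proposition~\ref{prop:local} suggests recording the \emph{incomparable} pairs between consecutive ranks. By (I) these determine the order, and by (II) they form vertex-disjoint graphs.

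A \textbf{block} is a bicolored graph with no isolated vertices. The empty graph is a block, and in every other block both classes are nonempty.

\begin{defn}
For $k\ge0$, a \textbf{$k$-stack} is a sequence
\[
(S_0,G_1,S_1,\dots,G_k,S_k)
\]
of sets $S_i$ and blocks $G_i$, all vertex-disjoint and all possibly empty. Taking $G_0$ and $G_{k+1}$ to be empty, we define its \textbf{levels} to be
\[
L_i=G_i^+\cup S_i\cup G_{i+1}^- \qquad (0\le i\le k).
\]
The \textbf{poset of the stack} is defined as follows: for $v\in L_i$ and $w\in L_j$, we put $v<w$ if $i<j$ and $vw$ is not an edge of a block.
\end{defn}

This relation is transitive: if $v<w<z$, then $v$ and $z$ are at least two levels apart, whereas edges join consecutive levels.

\begin{prop}\label{prop:stack}
The poset of any stack avoids ${\bf 3+1}$. Conversely, a weakly graded \tpo-avoiding poset of height $k+1$ is the poset of exactly one $k$-stack in which level equals rank.
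\end{prop}

\begin{proof}
Suppose that in the poset of a stack $v$ is incomparable to a chain $y<y'<z$. Incomparable vertices are at most one level apart, so $y$ is one level below $v$ and $z$ is one level above it. Then $yv$ and $vz$ are edges of different blocks, contrary to disjointness.

For the converse, the only candidate for $G_i$ consists of the incomparable pairs between ranks $i-1$ and $i$ together with their endpoints, and $S_i$ must consist of the remaining vertices of rank $i$. These blocks are disjoint by (II), and the stack has the given poset by (I).
\end{proof}

It remains to decide when the levels of a stack are the ranks of its poset. Call a vertex of a bicolored graph \textbf{full} if it is adjacent to every vertex of the other class. Call a block \textbf{lower-full} if it is empty or has a full lower vertex, and \textbf{upper-full} if it is empty or has a full upper vertex.

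\begin{defn}\label{def:bad}
Level $i$ of a stack is \textbf{bad} if $G_i$ is lower-full, $S_i$ is empty, and $G_{i+1}$ is upper-full.
\end{defn}

For example, take $k=2$, let every $S_i$ be empty, and let $G_1$ and $G_2$ be single edges $vy$ and $zw$, so that the levels are $\{v\}$, $\{y,z\}$, $\{w\}$. Level $1$ is bad, and $w$ covers $v$.

\begin{prop}\label{prop:bijection}
Sending a stack to its poset gives a bijection
\begin{enumerate}
\item[\textup{(a)}] for $k\ge0$, from the $k$-stacks with no bad level to the strongly graded \tpo-avoiding posets of height $k+1$;
\item[\textup{(b)}] for $k\ge2$, from the $k$-stacks with $L_0,L_k\neq\varnothing$ and no bad level among $1,\dots,k-1$ to the weakly graded \tpo-avoiding posets of height $k+1$.
\end{enumerate}
\end{prop}

\begin{proof}
If $L_i$ is empty, then so are $G_i$, $S_i$ and $G_{i+1}$, and level $i$ is bad. Thus the stacks in (a) and (b) have no empty level, and neither do those supplied by Proposition~\ref{prop:stack}. Fix a $k$-stack with no empty level and let $P$ be its poset. Form $\hat P$ by adjoining a least element as level $L_{-1}$ and a greatest element as level $L_{k+1}$.

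Let $0\le i\le k$, $v\in L_{i-1}$ and $w\in L_{i+1}$. Then $v<w$, and the elements between them are the vertices of $L_i$ joined by an edge to neither. The neighbors of $v$ in $L_i$ lie in $G_i^+$, and those of $w$ lie in $G_{i+1}^-$. So $w$ covers $v$ exactly when $S_i$ is empty, $v$ is adjacent to all of $G_i^+$, and $w$ is adjacent to all of $G_{i+1}^-$. Such a $v$ exists exactly when $G_i$ is lower-full, and such a $w$ exists exactly when $G_{i+1}$ is upper-full. Hence
\[
\text{level $i$ is bad}\iff\text{some vertex of $L_{i+1}$ covers some vertex of $L_{i-1}$.}
\]
A longer cover relation forces one of this kind. Indeed, if $v\in L_{i-1}$ is covered by $w\in L_j$ with $j\ge i+2$, then $w$ is above all of $L_i$, so $v$ is below no vertex of $L_i$, and every vertex of $L_{i+1}$ covers $v$.

It follows that no level is bad if and only if all cover relations of $\hat P$ join consecutive levels. This says exactly that $P$ is strongly graded with rank equal to level. Together with Proposition~\ref{prop:stack}, this proves (a).

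Likewise, none of the levels $1,\dots,k-1$ is bad if and only if all cover relations of $P$ join consecutive levels. For $k\ge2$ this says exactly that $P$ is weakly graded with rank equal to level, because every component of $P$ meets $L_0$: a vertex of level at least $2$ is above all of $L_0$, and a vertex of level $1$ lies in at most one block and so is comparable to all of $L_0$ or to all of $L_2$. This proves (b).
\end{proof}

\section{Blocks}\label{sec:blocks}

Let $A$ be the generating function for all blocks, $B$ for lower-full blocks (or, by symmetry, upper-full blocks), and $C$ for blocks that are both lower-full and upper-full. Equivalent counts appear in \cite[Appendix A]{LZ}.

\begin{prop}\label{prop:blocks}
We have $A=u^2\Psi$, $B=u(1+q\Psi)$ and $C=1+q^2\Psi$.
\end{prop}

\begin{proof}
By splitting off isolated vertices, we see that $u\Psi$ counts the bicolored graphs with no isolated vertex in one prescribed class, and that $u^2\Psi$ counts those with none in either class. This gives $A$.

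Complementing the edge set between the classes exchanges isolated vertices with full ones. So the graphs with a full lower vertex are counted by $\Psi-u\Psi=q\Psi$, and those with a full vertex in each class by $\Psi-2u\Psi+u^2\Psi=q^2\Psi$. The latter graphs are blocks, and including the empty block gives $C$.

Finally, add an arbitrary set of isolated lower vertices to a lower-full block. This produces, once each, the empty graph and the graphs with a full lower vertex. (Those with no upper vertices come from the empty block.) Hence $EB=1+q\Psi$.
\end{proof}

\section{Strongly Graded Posets}\label{sec:strong}

Both of the main formulas have the denominator
\[
D=E(E+tE+t^2)+\bigl((1-3E+E^2)t+(E-2)t^2\bigr)\Psi .
\]
At $x=0$ we have $D=1$, so $D$ is invertible in $\mathbb{Q}[t][\![x]\!]$ and we may set $t=1$ in these formulas. The first of them is \cite[Theorem 6.7 and Proposition 7.1]{LZ}.

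\begin{theorem}\label{thm:strong}
Strongly graded \tpo-avoiding posets are counted by
\[
H(x,t)=1+\frac{tE^2(E-1)+t^2E(E-2)\bigl(E+(E-2)\Psi\bigr)}{D}.
\]
In particular,
\[
H(x,1)=1+\frac{e^{2x}(2e^x-3)+e^x(e^x-2)^2\Psi}{e^x(2e^x+1)+(e^{2x}-2e^x-1)\Psi}.
\]
\end{theorem}

\begin{proof}
We count the stacks of Proposition~\ref{prop:bijection}(a) by inclusion--exclusion. That is, we mark a set of levels in all possible ways, require the marked levels to be bad, and attach a sign $-1$ to each mark. By Definition~\ref{def:bad}, the marks restrict each term of the stack separately, so the signed generating function for a given set of marks is a product:
\begin{itemize}
\item $S_i$ contributes $E$ if level $i$ is unmarked, and $-1$ if it is marked;
\item $G_i$ contributes $A$, $B$ or $C$ according as none, one or both of the levels $i-1$ and $i$ are marked.
\end{itemize}
Index rows and columns by (unmarked, marked), and put
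\[
J=\begin{bmatrix}E&0\\0&-1\end{bmatrix},\qquad
K=\begin{bmatrix}A&B\\B&C\end{bmatrix},\qquad
\one=\begin{bmatrix}1\\1\end{bmatrix}.
\]
Summing over all sets of marks gives
\begin{equation}\label{eq:H}
H_{k+1}=\one^{T}J(KJ)^k\,\one \qquad (k\ge0).
\end{equation}
Thus $H(x,t)=1+t\,\one^TR\,\one$, where
\[
R=\sum_{k\ge0}t^kJ(KJ)^k=(J^{-1}-tK)^{-1}
=\begin{bmatrix}u-tA&-tB\\-tB&-1-tC\end{bmatrix}^{-1}.
\]
By Proposition~\ref{prop:blocks},
\begin{align*}
-\det(J^{-1}-tK)&=u+t(uC-A)+t^2(B^2-AC)\\
&=u+tu\bigl(1+(1-3u+u^2)\Psi\bigr)+t^2u^2\bigl(1+(1-2u)\Psi\bigr)=u^3D .
\end{align*}
So for any $\alpha$ and $\beta$ we have
\begin{align}
\begin{bmatrix}\alpha&\beta\end{bmatrix}R\begin{bmatrix}\alpha\\\beta\end{bmatrix}
&=\frac{E^3}{D}\Bigl(\alpha^2-u\beta^2+t\bigl(C\alpha^2-2B\alpha\beta+A\beta^2\bigr)\Bigr)\notag\\
&=\frac{E^3}{D}\Bigl(\alpha^2-u\beta^2+t\bigl(\alpha(\alpha-2u\beta)+(q\alpha-u\beta)^2\Psi\bigr)\Bigr).\label{eq:form}
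\end{align}
For $\alpha=\beta=1$ the expression in large parentheses is $1-u+t(1-2u)\bigl(1+(1-2u)\Psi\bigr)$. Multiplying it by $tE^3$ gives the stated numerator.
\end{proof}

\section{Weakly Graded Posets}\label{sec:weak}

For weakly graded posets, only the two ends of the stack are treated differently. The result is \cite[Theorem 8.3]{LZ}.

\begin{theorem}\label{thm:weak}
Weakly graded \tpo-avoiding posets are counted by
\[
W(x,t)=1+(E-1)t+(u\Psi-E)t^2+t^3\,\frac{N_0+tN_1}{D},
\]
where
\begin{align*}
N_0&=E^3-2E^2\Psi-(1-3E+E^2)\Psi^2,\\
N_1&=E^3+E(E^2-2E-1)\Psi-(E-2)\Psi^2 .
\end{align*}
In particular,
\[
W(x,1)=(e^{-x}-1)\Psi+\frac{2e^{3x}+e^{2x}(e^x-2)\Psi}{e^x(2e^x+1)+(e^{2x}-2e^x-1)\Psi}.
\]
\end{theorem}

\begin{proof}
A poset of height at most $2$ has no three-element chain, and it is weakly graded with its minimal vertices at rank $0$. Its Hasse diagram is an arbitrary bicolored graph with no isolated upper vertex, so $W_0+W_1+W_2=u\Psi$. Since $W_0=1$ and $W_1=E-1$, this gives the first three terms.

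For $k\ge2$, apply the same inclusion--exclusion to the stacks of Proposition~\ref{prop:bijection}(b), now marking only levels among $1,\dots,k-1$. The condition $L_0\ne\varnothing$ says that $S_0$ and $G_1$ are not both empty. So the pair $(S_0,G_1)$ contributes
\[
\alpha=EA-1=u\Psi-1 \qquad\text{or}\qquad \beta=EB-1=q\Psi
\]
according as level $1$ is unmarked or marked. The same holds for $(G_k,S_k)$ and level $k-1$. With $\bb=\begin{bmatrix}\alpha&\beta\end{bmatrix}^T$, we obtain
\begin{equation}\label{eq:W}
W_{k+1}=\bb^TJ(KJ)^{k-2}\,\bb \qquad (k\ge2).
\end{equation}
The remaining terms of $W(x,t)$ therefore sum to $t^3\,\bb^TR\,\bb$, which we evaluate by \eqref{eq:form}. Here $q\alpha-u\beta=-q$ and $\alpha-2u\beta=u(2u-1)\Psi-1$, so
\begin{align*}
\alpha^2-u\beta^2&=1-2u\Psi-u(1-3u+u^2)\Psi^2=u^3N_0,\\
\alpha(\alpha-2u\beta)+(q\alpha-u\beta)^2\Psi&=1+(1-2u-u^2)\Psi+u^2(2u-1)\Psi^2=u^3N_1 .
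\end{align*}
This proves the first formula. At $t=1$ it reads $u\Psi+(N_0+N_1)/D$, and in that case $N_0+N_1+\Psi D=2E^3+E^2(E-2)\Psi$, which gives the second.
\end{proof}

\section{Two Consequences}\label{sec:more}

The closed forms conceal a simple relation between the two enumerations.

\begin{cor}
For $h\ge3$ we have $W_h=E^2H_h$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:blocks}, $KJ\one=\begin{bmatrix}EA-B&EB-C\end{bmatrix}^T=u\bb$. Since $J$ and $K$ are symmetric, also $\one^TJK=u\bb^T$. Substitute these into \eqref{eq:H} and compare with \eqref{eq:W}.
\end{proof}

For example, \eqref{eq:W} gives
\[
W_3=E(u\Psi-1)^2-q^2\Psi^2=6\,\frac{x^3}{3!}+84\,\frac{x^4}{4!}+1110\,\frac{x^5}{5!}+\cdots,
\]
and the corresponding coefficients of $H_3=e^{-2x}W_3$ are $6$, $36$, $510$. Both lists agree with the tables in \cite{LZ}.

The enumeration of all \tpo-avoiding posets in \cite{GMR} comes in a labeled and an unlabeled version. The same is true in the graded case.

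\begin{cor}
Let $E=1/(1-x)$, and let $\Psi$ be the ordinary generating function for bicolored graphs up to class-preserving isomorphism. Then the formulas for $H(x,t)$ and $W(x,t)$ in Theorems~\ref{thm:strong} and~\ref{thm:weak} are the ordinary generating functions for the corresponding unlabeled posets.
\end{cor}

\begin{proof}
Poset isomorphisms preserve rank, so two posets in Proposition~\ref{prop:bijection} are isomorphic exactly when their stacks are isomorphic term by term. Sections~\ref{sec:blocks}--\ref{sec:weak} use only that $E$ counts sets and $\Psi$ counts bicolored graphs, together with the sum and product rules applied to decompositions that respect isomorphism. These rules hold equally for ordinary generating functions of isomorphism classes.
\end{proof}

\end{document}
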